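\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\bbc{{\mathbb C}}
\def\bbr{{\mathbb R}}
\def\ep{\epsilon}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{A short proof of the Aptekarev--Geronimo formulas for the measure of orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Aptekarev and Geronimo which recovers a measure of orthogonality from unbounded recurrence coefficients obeying a summability condition. The absolutely continuous case, the discrete case and the asymptotics of the polynomials are all covered. The proof rests on a one-step estimate for the recurrence and on Bessel's inequality, and needs neither approximating measures nor Jost solutions.
\end{abstract}

\section{Introduction}
Given $a_{n+1}>0$ and real $b_n$, $n\ge0$, the recurrence
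\begin{equation}\label{rec}
a_{n+1}p_{n+1}(x)+b_np_n(x)+a_np_{n-1}(x)=xp_n(x),\qquad p_{-1}=0,\quad p_0=1,
\end{equation}
generates polynomials which are orthonormal for some probability measure $\mu$ on the real line (Favard's theorem). For convergent coefficients of bounded variation, the recovery of $\mu$ from \eqref{rec} goes back to M\'at\'e--Nevai \cite{mn}, M\'at\'e--Nevai--Totik \cite{mnt} and Van Assche--Geronimo \cite{vg}. Aptekarev and Geronimo \cite{ag} treated coefficients with $a_n\to\infty$ and $b_n/(2a_{n+1})\to d\ne\pm1$. Let $t_{1,n}$ and $t_{2,n}$ be the larger and the smaller root, in modulus, of $a_{n+1}t^2-(x-b_n)t+a_n=0$. Under a summability condition they showed that
$$
g(x)=\lim_{n\to\infty}\frac{p_n(x)-t_{2,n}p_{n-1}(x)}{t_{1,1}\cdots t_{1,n-1}}
$$
exists in the closed upper half-plane. When the moment problem is determinate, they expressed through $g$ the density of $\mu$ if $|d|<1$, and its point masses if $|d|>1$.

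The proof in \cite{ag} uses one Picard iteration for a discrete Green's function and another for the polynomials. It then passes to the limit in the known measures obtained by freezing the coefficients from some index on. Approximation of this kind also underlies the later work on absolutely continuous measures by \'Swiderski \cite{sw}, who uses Tur\'an determinants, by Ianovich \cite{ia}, who uses continued fractions, and by Naboko--Simonov \cite[Appendix B]{ns}, who use asymptotics of Levinson type. Closest to the present note is the work of Yafaev \cite{ya}, which handles both ranges of $d$ without freezing. There a Jost solution is constructed from a Volterra equation, the resolvent is built from it, and a second solution is constructed to obtain the asymptotics for complex $x$.

Here no solution with prescribed behavior at infinity is constructed. One inequality shows that the limit above exists when $p_n$ is replaced by any solution of the recurrence. For the functions of the second kind this limit must vanish, since otherwise every solution would be square summable. This gives the Stieltjes transform
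$$
S(x)=\int\frac{d\mu(y)}{x-y},\qquad \Im x\ne0,
$$
as a quotient of two limits, and both forms of $\mu$ are read off from the quotient. We quote two textbook facts, valid for arbitrary recurrence coefficients (see \cite{ak}, and for the first also \cite[Theorem 3]{si}).
\begin{itemize}
\item \emph{Hamburger's criterion.} If the moment problem is determinate, then $\sum|p_n(x)|^2=\infty$ for every nonreal $x$.
\item \emph{Stieltjes inversion.} For real $x$, $\mu(\{x\})=\lim_{y\downarrow0}iyS(x+iy)$. If $S$ extends continuously from above to an open real interval, then $d\mu=-\pi^{-1}\Im S(x+i0)\,dx$ on that interval.
\end{itemize}
Theorems 1--3 of the next section contain Theorems 1--3 of \cite{ag}, as numbered in the arXiv version.

\section{Unbounded Coefficients}
Throughout we assume the hypotheses of \cite[Theorem 1]{ag}, namely
$$
a_n\to\infty,\qquad \frac{a_n}{a_{n+1}}\to1,\qquad \frac{b_n}{2a_{n+1}}\to d\ne\pm1,\qquad \sum_{n=1}^\infty\ep_n<\infty,
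$$
where
$$
\ep_n=\left|\frac1{a_{n+1}}-\frac1{a_{n+2}}\right|+\left|\frac{a_n}{a_{n+1}}-\frac{a_{n+1}}{a_{n+2}}\right|+\left|\frac{b_n}{a_{n+1}}-\frac{b_{n+1}}{a_{n+2}}\right|.
$$
Write $E_n=\sum_{k\ge n}\ep_k$. Let $\rho(z)=z+\sqrt{z^2-1}$ be the branch with $|\rho|>1$ off $[-1,1]$, and on $[-1,1]$ give it its boundary value from above, $z+i\sqrt{1-z^2}$. For $x\in\bbc$ and $n\ge1$ put
$$
z_n=\frac{x-b_n}{2\sqrt{a_na_{n+1}}},\qquad t_{1,n}=\sqrt{\frac{a_n}{a_{n+1}}}\,\rho(z_n),\qquad t_{2,n}=\sqrt{\frac{a_n}{a_{n+1}}}\,\frac1{\rho(z_n)},
$$
and $T_n=\prod_{k=1}^{n-1}t_{1,k}$. Then
\begin{equation}\label{T}
|T_n|^2=\frac{a_1}{a_n}\prod_{k=1}^{n-1}|\rho(z_k)|^2\ge\frac{a_1}{a_n}.
\end{equation}

By a \emph{solution} we mean a sequence $u=(u_n)_{n\ge0}$ which satisfies the recurrence in \eqref{rec} for $n\ge1$, that is,
\begin{equation}\label{fac}
u_{n+1}=(t_{1,n}+t_{2,n})u_n-t_{1,n}t_{2,n}u_{n-1}.
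\end{equation}
Any two consecutive values of a solution may be prescribed. The polynomials of the second kind,
$$
p^1_n(x)=\int\frac{p_n(x)-p_n(y)}{x-y}\,d\mu(y),
$$
form the solution with $p^1_0=0$ and $p^1_1=1/a_1$. By induction
\begin{equation}\label{wr}
a_n(p^1_np_{n-1}-p_np^1_{n-1})=1,
\end{equation}
so $p=(p_n)$ and $p^1=(p^1_n)$ span all solutions. For a solution $u$ set
$$
\phi_n[u]=u_n-t_{2,n}u_{n-1},\qquad \psi_n[u]=u_n-t_{1,n}u_{n-1}.
$$

Fix $R>0$ and let $|x|\le R$. The letter $C$ will denote positive constants depending only on $R$ and the coefficients. Since $2z_n=\sqrt{a_{n+1}/a_n}\,(x-b_n)/a_{n+1}$, we have $z_n\to-d$ uniformly and $|z_{n+1}-z_n|\le C\ep_n$. Choose a closed disk $U$ centered at $-d$ which omits $\pm1$, and then $N=N(R)$ such that $z_n\in U$ for $n\ge N$. For a given $x$ these $z_n$ all lie in the same one of the convex sets $U\cap\{\Im z\ge0\}$ and $U\cap\{\Im z<0\}$. On each of these sets $\rho$ and $1/\rho$ have bounded derivatives and so are Lipschitz. Also $|t_{1,n}-t_{2,n}|^2=4|z_n^2-1|a_n/a_{n+1}$. Hence for $n\ge N$ and $j=1,2$,
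\begin{equation}\label{roots}
\begin{gathered}
|t_{j,n+1}-t_{j,n}|\le C\ep_n,\qquad |t_{1,n}-t_{2,n}|\ge C^{-1},\\
|t_{2,n}|\le|t_{1,n}|,\qquad C^{-1}\le|t_{1,n}|\le C.
\end{gathered}
\end{equation}

\begin{lem}\label{lem1}
Let $|x|\le R$. For every solution $u$ the limit $L(u)=\lim_{n\to\infty}\phi_n[u]/T_n$ exists, and for $n\ge N$,
$$
|u_n|\le C(|u_0|+|u_1|)\,|T_n|,\qquad \left|L(u)-\frac{\phi_n[u]}{T_n}\right|\le C(|u_0|+|u_1|)\,E_n.
$$
The linear functional $L$ is not identically zero.
\end{lem}

\begin{proof}
We drop $[u]$ and put $M_n=\max(|\phi_n|,|\psi_n|)/|T_n|$. The definitions and \eqref{fac} give
\begin{align*}
(t_{1,n}-t_{2,n})u_n&=t_{1,n}\phi_n-t_{2,n}\psi_n,\\
\phi_{n+1}&=t_{1,n}\phi_n+(t_{2,n}-t_{2,n+1})u_n,\\
\psi_{n+1}&=t_{2,n}\psi_n+(t_{1,n}-t_{1,n+1})u_n.
\end{align*}
Let $n\ge N$. By \eqref{roots} the first identity yields $|u_n|\le CM_n|T_n|$. The other two, divided by $T_{n+1}=t_{1,n}T_n$, then yield
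$$
\left|\frac{\phi_{n+1}}{T_{n+1}}-\frac{\phi_n}{T_n}\right|\le C\ep_nM_n,\qquad M_{n+1}\le(1+C\ep_n)M_n.
$$
As $\sum\ep_n<\infty$, it follows that $M_k\le CM_n$ for all $k\ge n$, that $L(u)$ exists, and that
\begin{equation}\label{tail}
|L(u)-\phi_n/T_n|\le CM_nE_n.
\end{equation}
Both bounds follow, because $M_n\le CM_N\le C(|u_0|+|u_1|)$. Finally, the solution with $u_{n-1}=0$ and $u_n=T_n$ has $\phi_n/T_n=M_n=1$. For it \eqref{tail} reads $|L(u)-1|\le CE_n$, and this is less than $1$ if $n$ is large.
\end{proof}

\begin{thm}\label{thm1}
There are functions $g$ and $g^1$ such that, uniformly on compact subsets of $\bbc$,
$$
\frac{p_n-t_{2,n}p_{n-1}}{\prod_{k=1}^{n-1}t_{1,k}}=g(x)+O(E_n),\qquad
\frac{p^1_n-t_{2,n}p^1_{n-1}}{\prod_{k=2}^{n-1}t_{1,k}}=g^1(x)+O(E_n).
$$
They are continuous on $\{\Im x\ge0\}$, analytic in $\{\Im x>0\}$, and have no common zero.
\end{thm}

\begin{proof}
Take $g=L(p)$ and $g^1=t_{1,1}L(p^1)$ in Lemma~\ref{lem1}. Continuity and analyticity are inherited from the $t_{j,n}$ by uniform convergence. At a common zero $L$ would vanish on a basis.
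\end{proof}

From now on we write $h=L(p^1)=g^1/t_{1,1}$.

\begin{lem}\label{lem2}
If the moment problem is determinate and $\Im x\ne0$, then $g(x)\ne0$ and $S(x)=h(x)/g(x)$.
\end{lem}

\begin{proof}
The solution
$$
q_n=S(x)p_n(x)-p^1_n(x)=\int\frac{p_n(y)}{x-y}\,d\mu(y)
$$
is square summable by Bessel's inequality. Suppose $L(q)\ne0$. Then $T_n=O(|q_n|+|q_{n-1}|)$, so $(T_n)$ is square summable. By Lemma~\ref{lem1} so is $(p_n(x))$, which contradicts Hamburger's criterion. Hence $0=L(q)=Sg-h$, and $g(x)\ne0$ because $g$ and $h$ have no common zero.
\end{proof}

\begin{thm}\label{thm2}
Let the moment problem be determinate. If $|d|<1$, then $g$ has no real zeros and $\mu$ is absolutely continuous with density
\begin{equation}\label{dens}
\mu'(x)=\frac1{\pi a_1}\,\frac{\sqrt{1-d^2}}{|g(x)|^2\prod_{k=1}^\infty|\rho(z_k)|^2},\qquad x\in\bbr.
\end{equation}
If $|d|>1$, then the zeros $x_i$ of $g$ are real and simple, they have no finite accumulation point, and
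\begin{equation}\label{mass}
\mu=\sum_i\frac{g^1(x_i)}{t_{1,1}(x_i)\,g'(x_i)}\,\delta_{x_i}.
\end{equation}
Here $\delta_{x_i}$ is the unit mass at $x_i$, and the derivative is taken within $\{\Im x\ge0\}$.
\end{thm}

\begin{proof}
Let $|d|<1$ and $x\in[-R,R]$. For $k\ge N$ we have $z_k\in(-1,1)$, so $|\rho(z_k)|=1$ and the product in \eqref{dens} is a finite one. Also $t_{2,n}\to-d-i\sqrt{1-d^2}$. Since $p_n$ and $p^1_n$ are real, \eqref{wr} gives
$$
\Im\big(\phi_n[p^1]\,\overline{\phi_n[p]}\big)=(p^1_np_{n-1}-p_np^1_{n-1})\Im t_{2,n}=\frac{\Im t_{2,n}}{a_n}.
$$
Divide by $|T_n|^2$, use \eqref{T} and let $n\to\infty$. The result is
\begin{equation}\label{im}
\Im(h\bar g)=-\frac{\sqrt{1-d^2}}{a_1\prod_{k=1}^\infty|\rho(z_k)|^2}.
\end{equation}
As $R$ is arbitrary, $g$ has no real zeros. Therefore $S=h/g$ extends continuously from above to all of $\bbr$, with imaginary part $\Im(h\bar g)/|g|^2$. Stieltjes inversion gives absolute continuity and \eqref{dens}.

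Let $|d|>1$. Now $U$ does not meet $[-1,1]$, so for $n\ge N$ the $t_{j,n}$ are analytic in the disk $|x|<R$ and real on $(-R,R)$. The same is then true of
$$
G=T_Ng=\lim_{n\to\infty}\frac{\phi_n[p]}{t_{1,N}\cdots t_{1,n-1}},\qquad
H=T_Nh=\lim_{n\to\infty}\frac{\phi_n[p^1]}{t_{1,N}\cdots t_{1,n-1}},
$$
since these limits are uniform. By Lemma~\ref{lem2} the zeros of $G$ are real, hence isolated, and $S=H/G$ off the real axis. Away from these zeros $S$ has real continuous boundary values on $(-R,R)$, so $\mu$ has no mass there. At a zero $x_i$ we have $H(x_i)\ne0$ by Theorem~\ref{thm1}, while
$$
\lim_{y\downarrow0}\,iy\,\frac{H(x_i+iy)}{G(x_i+iy)}=\mu(\{x_i\})
$$
is finite. This forces $G'(x_i)\ne0$ and $\mu(\{x_i\})=H(x_i)/G'(x_i)$. Since $T_N$ is continuous and nonzero on $\{\Im x\ge0\}$ and $G(x_i)=0$, the derivative $g'(x_i)$ exists and equals $G'(x_i)/T_N(x_i)$. Thus $\mu(\{x_i\})=h(x_i)/g'(x_i)$, and \eqref{mass} follows as $R$ is arbitrary.
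\end{proof}

Determinacy was used only to rule out $\sum|T_n|^2<\infty$. That is ruled out directly by \eqref{T} if $\sum1/a_n=\infty$, and by $|t_{1,n}|\to|\rho(-d)|>1$ if $|d|>1$. In these two cases Hamburger's criterion is not needed: the argument of Lemma~\ref{lem2} applies to every measure of orthogonality, and so it proves determinacy as well.

The asymptotics off the support of $\mu$ stated in \cite[Theorem 3]{ag}, with their error term, are already contained in Theorem~\ref{thm1}. The oscillatory case remains.

\begin{thm}\label{thm3}
Let $|d|<1$ and let $w(x)$ be the right side of \eqref{dens}, so that $w=\mu'$ in the determinate case. Then for $n\ge N$, uniformly for $x\in[-R,R]$,
\begin{multline*}
\sqrt{a_{n+1}(1-z_{n+1}^2)\,w(x)}\;p_n(x)\\
=\sqrt{\frac{\sqrt{1-d^2}}{\pi}}\,\sin\Big(\sum_{k=1}^n\arg t_{1,k}+\arg g(x)\Big)+O(E_{n+1}).
\end{multline*}
\end{thm}

\begin{proof}
Identity \eqref{im} did not use determinacy, so $g$ is continuous and has no zeros on $[-R,R]$. Theorem~\ref{thm1} therefore gives $\phi_{n+1}[p]=T_{n+1}\,g\,(1+O(E_{n+1}))$. Take imaginary parts, and substitute
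$$
\Im\phi_{n+1}[p]=\sqrt{\frac{a_{n+1}}{a_{n+2}}}\sqrt{1-z_{n+1}^2}\;p_n,\qquad
|T_{n+1}g|^2=\frac{\sqrt{1-d^2}}{\pi a_{n+1}w},
$$
the second of which comes from \eqref{T}. Since $|a_{n+1}/a_{n+2}-1|\le E_{n+1}$, the factor $\sqrt{a_{n+1}/a_{n+2}}$ is absorbed in the error term.
\end{proof}

\section{Acknowledgements}
The theorems, the functions $g$ and $g^1$, and the recursion for $\phi_n$ are taken from Aptekarev and Geronimo \cite{ag}, who build on \cite{mnt, vg}. Passing to the pair $\phi_n,\psi_n$ is the familiar diagonalization of the transfer matrix; compare Benzaid--Lutz \cite{bl} and \'Swiderski--Trojan \cite{st}. Finding the Stieltjes transform from a square summable solution, and the density from a Wronskian, is the method of Weyl and Titchmarsh \cite[Chapter V]{ti}; see \cite{js, ya} for discrete versions. The contribution of this note is the way these are combined, in particular the use of determinacy in Lemma~\ref{lem2}, which makes it unnecessary to construct a decaying solution or to approximate $\mu$.

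\end{document}
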